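\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}

\begin{document}

\title{Adjoints and cores of finitely supported ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13B22; Secondary 13A30, 13H05, 14F17, 14F18}

\begin{abstract}
Lipman's vanishing conjecture is proved for finitely supported ideals in
every regular local ring, with no restriction on dimension, characteristic
or residue field. This extends the Huneke--Swanson formula for the core to
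such ideals when the blowup is pseudo-rational and the residue field is
infinite and perfect. We also show that adjoints are subadditive in an
excellent regular local ring if and only if the ring has dimension at most
three or contains $\mathbb Q$.
\end{abstract}

\maketitle

\section{Introduction}

The {\it core} of an ideal, the intersection of all its reductions, was
introduced by D. Rees and J. Sally \cite{RS} in connection with the
Brian\c{c}on--Skoda theorem. The model for most formulas describing it is
due to C. Huneke and I. Swanson \cite{HS}. If $(R,\m)$ is a two-dimensional
regular local ring with infinite residue field and $I$ is an integrally
closed $\m$-primary ideal, then
\[
\core(I)={\rm Fitt}_2(I)\cdot I=\adj(I)\cdot I=\adj(I^2),
\]
where $\adj$ denotes the {\it adjoint} of J. Lipman \cite{L1}. R. Mohan
\cite{M} carried this over to modules, and A. Corso, C. Polini and B. Ulrich
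\cite{CPU} extended the description by a Fitting ideal to modules of
projective dimension one. For $\m$-primary ideals in dimension $d\geq 3$ one
turns instead to the description by adjoints, which takes the form
$\core(I)=\adj(I^d)=\adj(I^{d-1})\cdot I$. In characteristic zero, and under
assumptions on the singularities of the blowup, this follows from work of
E. Hyry and K. Smith \cite{HyS} and of Polini and Ulrich \cite{PU}.

The second of these equalities rests on a vanishing theorem. Lipman
\cite{L1} conjectured that
\begin{equation}\label{van}
H^j(X,I\omega_X)=0\qquad\mbox{for } j>0
\end{equation}
when $X\to\Spec(R)$ is proper and birational, $X$ is regular and $I\OO_X$ is
invertible. This is known for $d=2$ \cite{L1}, for $d=3$ by R. Ajit
\cite{Aj}, and in equal characteristic zero by S.D. Cutkosky
\cite[Appendix]{L1} and T. Murayama \cite{Mu}. The natural setting for
Zariski's two-dimensional theory in higher dimension is the class of {\it
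finitely supported} ideals, the $\m$-primary ideals that become invertible
after finitely many blowups at closed points. A proof of \eqref{van} for
this class was published in \cite{L2}, but its key theorem is incorrect, as
reported by S. Ishii \cite{I}. She restates the assertion as a conjecture
and proves it in two cases: when $d\leq 3$, and when the residue
characteristic is at least $d-1$ and all centers are rational over the
residue field.

We prove the conjecture for finitely supported ideals in full.
Theorem~\ref{main} establishes Kawamata--Viehweg vanishing, for nef divisors
with exceptional fractional part, on every sequence of point blowups of
every regular local ring. Mixed characteristic and inseparable centers are
allowed. It follows that a finitely supported ideal satisfies
\[
\adj(I^{n+1})=\adj(I^n)\cdot I\qquad\mbox{for } n\geq d-1,
\]
with an analogue for direct sums of such ideals (Corollary~\ref{skoda}). If
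the blowup of $I$ is pseudo-rational and the residue field is infinite and
perfect, we obtain the above formula for the core in every characteristic
(Corollary~\ref{core}).

Vanishing also gives the {\it subadditivity}
$\adj(IJ)\subset\adj(I)\adj(J)$ for finitely supported ideals. For arbitrary
ideals this inclusion was known in characteristic zero \cite{DEL,JM} and in
dimension two \cite{TW,HuS}. R. H\"ubl and Swanson \cite{HuS} proved it for
monomial ideals and recorded the general case as open. Theorem~\ref{sub}
settles the question. Subadditivity holds in excellent regular local rings of
dimension three, and it fails in {\it every} regular local ring of dimension
at least four with positive residue characteristic.

To prove Theorem~\ref{main} we pass to the exceptional divisors, as Ishii
does. These are point blowups of projective spaces. She lifts them modulo
$p^2$ and applies the method of Deligne--Illusie \cite{DI}, which is the
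source of her hypotheses. We use no lifting. Instead we prove a stronger
statement, on logarithmic forms of all degrees, by induction on the
dimension. Cohomology in degrees $\geq 2$ does not see a change of a sheaf
at finitely many points, so the induction yields every case but one, a first
cohomology group. The Cartier operator then shows that this last case is a
consequence of the others.

\section{The main result}

Throughout, $(R,\m)$ is a regular local ring of dimension $d\geq 2$. A {\it
prime divisor} of $R$ is a valuation $v$ of its quotient field, with value
group $\mathbb Z$, whose ring $R_v$ is essentially of finite type over $R$.
Write $A(v)=v(J_{R_v/R})+1$, where $J_{R_v/R}$ is the Jacobian ideal. The
adjoint of an ideal $I\neq 0$ is
\[
\adj(I)=\{\varphi\in R \mid v(\varphi)+A(v)>v(I)
\mbox{ for every prime divisor } v\}.
\]
If $X\to\Spec(R)$ is proper and birational, $X$ is regular or merely
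pseudo-rational, and $I\OO_X$ is invertible, then $\adj(I)=H^0(X,I\omega_X)$
by \cite[1.3.1]{L1}. Here $\omega_X$ is the relative dualizing sheaf, viewed
inside the quotient field of $R$.

By a {\it pair} $(Y,B)$ we mean a regular integral scheme $Y$ of positive
dimension, projective over a field or a local ring, together with a reduced
simple normal crossings divisor $B$, possibly zero. An integral divisor $D$
on $Y$ is called {\it positive} for $(Y,B)$ if $D+\Delta$ is ample for some
$\mathbb Q$-divisor $\Delta$ with $0\leq\Delta\leq B$. This depends only on
the class of $D$. Since ampleness is an open condition, the coefficients of
$\Delta$ along $B$ can be taken strictly between $0$ and $1$. Blowing up a
closed point $P$ of $Y$ gives a new pair, whose divisor is the reduced
preimage of $B\cup\{P\}$. A {\it point blowup} of $(Y,B)$ is the result of
finitely many such steps. A {\it standard pair} is a projective space over a
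field together with some of its coordinate hyperplanes.

Let $(Y,B)$ be a point blowup of a pair of dimension at least two. For an
exceptional prime divisor $W$ put $B_W=(B-W)|_W$. Then
\begin{equation}\label{exc}
(W,B_W)\ \mbox{ is a point blowup of a standard pair.}
\end{equation}
Indeed, $W$ is created as a projective space over the residue field of a
center, and the boundary components through that center cut out coordinate
hyperplanes. A later blowup at a point of $W$ induces the blowup of
$(W,B_W)$ at that point.

The first lemma reduces vanishing on a point blowup to vanishing on its
exceptional divisors. The filtration in its proof is the one used in
\cite[Section 3]{I}, where it is adapted from work of E. Arvidsson.

\begin{lemma}\label{filter}
Let $S$ be a regular local ring of dimension at least two, let $(Y,B)$ be a
point blowup of a pair $(\Spec(S),B_0)$, let $\mathcal F$ be a locally free
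sheaf of finite rank on $Y$, and let $j>0$. Assume that
$H^j(W,{\mathcal F}|_W(D'))=0$ for every exceptional prime divisor $W$ and
every $D'$ that is positive for $(W,B_W)$. Then $H^j(Y,{\mathcal F}(D))=0$
for every $D$ that is positive for $(Y,B)$.
\end{lemma}
\begin{proof}
We may assume $Y\neq\Spec(S)$. Choose an effective divisor $G$, whose support
is the whole exceptional locus, such that $-G$ is ample. Let $D+\Delta$ be
ample with $0\leq\Delta\leq B$. Starting from $(D,\Delta,0)$ we construct
triples $(D_n,\Delta_n,\lambda_n)$ with
\[
0\leq\Delta_n\leq B,\qquad \lambda_n\in{\mathbb Q}_{\geq 0},\qquad
D_n+\Delta_n=D+\Delta-\lambda_nG.
\]
Given such a triple, let $\lambda\geq 0$ be maximal with
$\Delta_n-\lambda G\geq 0$. Some exceptional prime divisor $W$ has
coefficient zero in $\Delta_n-\lambda G$. Set
\[
D_{n+1}=D_n-W,\qquad \Delta_{n+1}=\Delta_n-\lambda G+W,\qquad
\lambda_{n+1}=\lambda_n+\lambda.
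\]
The divisor $D_n+(\Delta_n-\lambda G)$ is ample and
$0\leq(\Delta_n-\lambda G)|_W\leq B_W$. So $D_n|_W$ is positive for
$(W,B_W)$. By our assumption the map
$H^j(Y,{\mathcal F}(D_{n+1}))\to H^j(Y,{\mathcal F}(D_n))$ is therefore
surjective.

As $D-D_n=\lambda_nG+\Delta_n-\Delta$ is a sum of $n$ prime divisors,
$\lambda_n$ tends to infinity. Moreover, the divisors
$D_n+\lfloor\lambda_n\rfloor G$ range over a finite set. Hence
$H^j(Y,{\mathcal F}(D_n))=0$ for $n\gg 0$ by Serre vanishing.
\end{proof}

For the next three statements we fix a perfect field $k_0$ of characteristic
$p>0$, and consider pairs $(Y,B)$ that are projective over a finitely
generated extension field $k$ of $k_0$. Such a $Y$ need not be smooth over
$k$, so {\it differentials are taken over $k_0$}. Spreading out over a
$k_0$-variety with function field $k$ exhibits $(Y,B)$ as a localization of a
smooth $k_0$-variety with a simple normal crossings divisor. Thus the usual
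local theory of logarithmic forms applies, and $\Omega^1_Y(\log B)$ is
locally free of rank $m(Y)=\dim Y+{\rm trdeg}_{k_0}k$. We say that $(Y,B)$
has the {\it Nakano property} if
\begin{equation}\label{nak}
H^j(Y,\Omega^i_Y(\log B)(D))=0\qquad\mbox{for } i+j>m(Y)
\mbox{ and all positive } D.
\end{equation}

\begin{lemma}\label{bott}
Standard pairs have the Nakano property.
\end{lemma}
\begin{proof}
Let $Y={\mathbb P}^n_k$, let $B$ have $b$ components, and let $D$ be
positive, so that $\deg D+b>0$. The sheaf $\Omega^1_Y(\log B)$ is the direct
sum of $\Omega^1_{Y/k}(\log B)$ and a free sheaf. It thus suffices to show
that the sheaves $\Omega^i_{Y/k}(\log B)(D)$ have no higher cohomology. For
$b=0$ this is Bott's formula. For $b>0$ the logarithmic Euler sequence splits
and gives
$\Omega^1_{Y/k}(\log B)\simeq\OO^{b-1}\oplus\OO(-1)^{n+1-b}$. So our sheaves
are sums of line bundles of degree at least $\deg D-(n+1-b)\geq -n$.
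\end{proof}

The following observation takes the place of a lifting modulo $p^2$. It says
that one case of \eqref{nak} is implied by the remaining ones. Descent along
Frobenius by means of the Cartier operator is familiar from \cite{DI} and,
for fractional divisors, from N. Hara's work \cite{Ha}.

\begin{lemma}\label{cartier}
If \eqref{nak} holds for $j\geq 2$, then $(Y,B)$ has the Nakano property.
\end{lemma}
\begin{proof}
Write $m=m(Y)$. Only the case $(i,j)=(m,1)$ remains. Let $D+\Delta$ be ample,
where $\Delta$ is supported on $B$ with coefficients in $[0,1)$. The divisors
$D_n=p^nD+\lfloor p^n\Delta\rfloor$ are positive, and $D_{n+1}=pD_n+C_n$ with
$0\leq C_n\leq (p-1)B$. Set ${\mathcal A}^i_n=\Omega^i_Y(\log B)(D_n)$. Each
$D_n$ is a multiple of a fixed ample divisor plus a divisor from a finite
set. Hence $H^1(Y,{\mathcal A}^m_n)=0$ for $n\gg 0$. It suffices to show that
$H^1(Y,{\mathcal A}^m_{n+1})=0$ implies $H^1(Y,{\mathcal A}^m_n)=0$.

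Since $0\leq C_n\leq(p-1)B$, the inclusion of de Rham complexes
$\Omega^\bullet_Y(\log B)\subset\Omega^\bullet_Y(\log B)(C_n)$ is a
quasi-isomorphism \cite[3.3]{Ha}. Let ${\rm Fr}$ be the absolute Frobenius.
By the logarithmic Cartier isomorphism \cite[7.2]{Ka}, the $i$th cohomology
sheaf of ${\rm Fr}_*\Omega^\bullet_Y(\log B)$ is $\Omega^i_Y(\log B)$.
Therefore the complex
\[
{\mathcal K}^\bullet=
{\rm Fr}_*\bigl(\Omega^\bullet_Y(\log B)(C_n)\bigr)\otimes\OO_Y(D_n)
\]
has terms ${\rm Fr}_*{\mathcal A}^i_{n+1}$ and cohomology sheaves
${\mathcal A}^i_n$. All the groups $H^j(Y,{\mathcal A}^i_{n+1})$ with
$i+j=m+1$ vanish, so ${\mathbb H}^{m+1}(Y,{\mathcal K}^\bullet)=0$. Now
consider the spectral sequence
\[
E_2^{j,i}=H^j(Y,{\mathcal A}^i_n)\ \Longrightarrow\
{\mathbb H}^{i+j}(Y,{\mathcal K}^\bullet).
\]
No nonzero differential enters the position $(1,m)$. Those leaving it end at
positions with $j\geq 3$ and $i+j=m+2$, where the terms vanish by assumption.
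Thus $H^1(Y,{\mathcal A}^m_n)=E_\infty^{1,m}=0$.
\end{proof}

These lemmas combine into an induction on the dimension.

\begin{proposition}\label{stable}
If $(Y_0,B_0)$ has the Nakano property, then so does every point blowup
$(Y,B)$ of $(Y_0,B_0)$.
\end{proposition}
\begin{proof}
We use induction on $\dim Y$, for all fields $k$ at once. By
Lemma~\ref{cartier} we only have to check \eqref{nak} for $j\geq 2$. This is
trivial if $\dim Y=1$. So let $\dim Y\geq 2$, $j\geq 2$ and $i+j>m=m(Y)$. Let
$D+\Delta$ be ample with $0\leq\Delta\leq B$. Write $\mu\colon Y\to Y_0$ for
the projection and ${\mathcal G}=\Omega^i_Y(\log B)(D)$.

Let $W$ be an exceptional prime divisor. By \eqref{exc}, Lemma~\ref{bott} and
the induction hypothesis, $(W,B_W)$ has the Nakano property. As $m(W)=m-1$,
the residue sequence
\[
0\to\Omega^i_W(\log B_W)\longrightarrow\Omega^i_Y(\log B)|_W
\longrightarrow\Omega^{i-1}_W(\log B_W)\to 0
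\]
shows that $H^j(W,\Omega^i_Y(\log B)|_W(D'))=0$ for all positive $D'$.
Lemma~\ref{filter}, applied over the local rings of the closed points of
$Y_0$, gives $R^j\mu_*{\mathcal G}=0$. All higher direct images of
$\mathcal G$ have finite support. By the Leray spectral sequence it therefore
suffices to prove $H^j(Y_0,\mu_*{\mathcal G})=0$.

The torsionfree sheaf $\mu_*{\mathcal G}$ agrees with the locally free sheaf
${\mathcal G}_0=\Omega^i_{Y_0}(\log B_0)(\mu_*D)$ outside a finite set. Since
$\dim Y_0\geq 2$, it is a subsheaf of finite colength of ${\mathcal G}_0$. As
$j\geq 2$ we obtain
$H^j(Y_0,\mu_*{\mathcal G})\simeq H^j(Y_0,{\mathcal G}_0)$.

This group vanishes once we know that $\mu_*D$ is positive for $(Y_0,B_0)$.
Let $H$ be ample on $Y_0$, and choose a rational $\varepsilon>0$ so that
$M=D+\Delta-\varepsilon\mu^*H$ is ample. Given a curve $C\subset Y_0$, some
effective divisor that is $\mathbb Q$-linearly equivalent to $M$ does not
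contain the strict transform of $C$. Its image does not contain $C$, whence
$\mu_*M\cdot C\geq 0$. So $\mu_*M$ is nef and
$\mu_*D+\mu_*\Delta=\mu_*M+\varepsilon H$ is ample. Finally
$0\leq\mu_*\Delta\leq B_0$.
\end{proof}

We return to an arbitrary regular local ring. The last assertion of the next
theorem is \cite[Conjecture 1.2]{I}.

\begin{theorem}\label{main}
Let $R$ be a regular local ring of dimension $d\geq 2$ and let
$X\to\Spec(R)$ be a composition of blowups at closed points. Let $L$ be a
$\mathbb Q$-divisor on $X$ that is nef over $R$ and whose fractional part is
exceptional. Then
\[
H^j(X,\omega_X(\lceil L\rceil))=0\qquad\mbox{for } j>0.
\]
In particular, $H^j(X,I\omega_X)=0$ for $j>0$ whenever $I$ is an $R$-ideal
with $I\OO_X$ invertible.
\end{theorem}
\begin{proof}
Let $B$ be the reduced exceptional divisor, so that $(X,B)$ is a point blowup
of $(\Spec(R),0)$. Let $G$ be effective and exceptional with $-G$ ample. For
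a small rational $\varepsilon>0$ put
\[
D=\lceil L\rceil-B,\qquad \Delta=B-(\lceil L\rceil-L)-\varepsilon G.
\]
Then $0\leq\Delta\leq B$, and $D+\Delta=L-\varepsilon G$ is ample. Thus $D$
is positive. We apply Lemma~\ref{filter} with ${\mathcal F}=\omega_X(B)$. By
adjunction, we have to show that
\begin{equation}\label{kv}
H^j(W,\omega_W(B_W+D'))=0\qquad\mbox{for } j>0
\end{equation}
whenever $W$ is an exceptional prime divisor and $D'$ is positive for
$(W,B_W)$. By \eqref{exc}, this pair is a point blowup of a standard pair
over some field $k$.

Suppose ${\rm char}\,k=0$. Then $W$ is smooth, and $B_W+D'$ is the round-up
of an ample $\mathbb Q$-divisor with fractional part supported on $B_W$. So
\eqref{kv} is the Kawamata--Viehweg theorem \cite[9.1.18]{La}.

Suppose ${\rm char}\,k=p>0$. The successive centers and the divisor $D'$ are
defined over a finitely generated subfield of $k$. Over that subfield the
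centers are again reduced closed points, by faithful flatness. Blowups,
dualizing sheaves and cohomology commute with extension of the ground field,
and ampleness descends. Hence we may assume that $k$ is finitely generated
over $k_0={\mathbb F}_p$. Now $(W,B_W)$ has the Nakano property by
Lemma~\ref{bott} and Proposition~\ref{stable}. As $W$ is the generic fiber of
a morphism of smooth $k_0$-varieties, $\omega_W\simeq\Omega_W^{m(W)}$. Thus
\eqref{kv} is the case $i=m(W)$ of \eqref{nak}.

The last assertion follows because $I\OO_X$ is globally generated, hence nef.
\end{proof}

Finitely many finitely supported ideals become invertible on a single $X$ as
in the theorem, obtained by blowing up all the infinitely near points
involved. This gives a theorem of Brian\c{c}on--Skoda type for their direct
sum. Recall that a submodule $U\subset E$ is a {\it reduction} of $E$ if the
Rees algebra satisfies ${\mathcal R}(E)_{r+1}=U{\mathcal R}(E)_r$ for some
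$r$, and that $\core(E)$ is the intersection of all reductions. For $e=1$ the
corollary is Lipman's conjecture \cite[1.6]{L1} for finitely supported
ideals, and the deduction from vanishing is his.

\begin{corollary}\label{skoda}
Let $I_1,\ldots,I_e$ be finitely supported $R$-ideals. Write
$E=I_1\oplus\cdots\oplus I_e$ and $I=I_1\cdots I_e$. For every reduction $U$
of $E$ and every $n\geq d-1$,
\[
\adj(I^n)\cdot U=\adj(I^n)\cdot E=\bigoplus_{i=1}^e\adj(I^nI_i).
\]
In particular $\adj(I^{d-1})\cdot E\subset\core(E)$.
\end{corollary}
\begin{proof}
Choose $X$ so that all ${\mathcal L}_i=I_i\OO_X$ are invertible, and let
${\mathcal E}=\bigoplus{\mathcal L}_i$. Generators of $U$ define a map
$\OO_X^s\to{\mathcal E}$. It is surjective, since a symmetric power of its
cokernel vanishes. So its Buchsbaum--Rim complex ${\mathcal C}_\bullet$ is
exact \cite[A2.10]{E}. Here ${\mathcal C}_0={\mathcal E}$,
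${\mathcal C}_1=\OO_X^s$, and for $q\geq 2$ the sheaf ${\mathcal C}_q$ is a
sum of copies of
$(\Sym^{q-2}{\mathcal E})^*\otimes(\det{\mathcal E})^{-1}$.

For $2\leq q\leq d$ the sheaf ${\mathcal C}_q\otimes I^n\omega_X$ is a sum of
sheaves $I_1^{a_1}\cdots I_e^{a_e}\omega_X$ with all $a_i\geq n-q+1\geq 0$.
Hence $H^{q-1}(X,{\mathcal C}_q\otimes I^n\omega_X)=0$ by
Theorem~\ref{main}. The same holds for $q>d$, because the fibers of $X$ have
dimension less than $d$. Therefore
${\mathcal C}_1\otimes I^n\omega_X\to{\mathcal C}_0\otimes I^n\omega_X$ is
surjective on global sections, that is,
$\adj(I^n)U=\bigoplus\adj(I^nI_i)$. The module $\adj(I^n)E$ lies between
these two.
\end{proof}

Vanishing also yields a formula of Hoskin--Deligne type; compare \cite{L2}.
Let $P_1,\ldots,P_t$ be the centers of $X\to\Spec(R)$, let $f_i$ be the
residue degree of $P_i$ over $R/\m$, and let $W_i^*$ be the total transform
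of the exceptional divisor over $P_i$. If $I$ is $\m$-primary and $I\OO_X$ is
invertible, then $I\OO_X=\OO_X(-\sum r_iW_i^*)$ with integers $r_i\geq 0$,
the {\it point basis} of $I$.

\begin{corollary}\label{length}
With this notation, $R/\adj(I)$ has length $\sum_i f_i\binom{r_i}{d}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{main} the length is $\chi(X,\omega_X/I\omega_X)$. If $\sigma$
is the blowup of $P_i$, with exceptional divisor $W$, then
${\bf R}\sigma_*\OO((d-1-r)W)=\m_{P_i}^{\max\{r-d+1,0\}}$ for $r\geq 0$. This
ideal has colength $f_i\binom{r}{d}$ over $R$. The formula follows by pushing
$\omega_X$ and $I\omega_X$ down one blowup at a time.
\end{proof}

We can now describe the core. The hypothesis on the blowup holds whenever
$\Proj(R[It])$ is regular. For $d=2$ all hypotheses on $I$ hold for every
integrally closed $\m$-primary ideal, which is the situation of \cite{HS}.

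\begin{corollary}\label{core}
Let $R$ be a regular local ring of dimension $d\geq 2$ with infinite perfect
residue field, and let $I$ be a finitely supported ideal such that
$\Proj(R[It])$ is pseudo-rational. For every minimal reduction $J$ of $I$,
\[
\core(I)=\adj(I^d)=\adj(I^{d-1})\cdot I=\adj(I^{d-1})\cdot J.
\]
This ideal has colength $\sum_i f_i\binom{dr_i}{d}$.
\end{corollary}
\begin{proof}
By Corollaries~\ref{skoda} and~\ref{length} only the first equality needs
proof, and we argue as in \cite{HyS,PU}. Since $Z=\Proj(R[It])$ is normal,
the special fiber ring of $I$ has embedding dimension at most one at each
minimal prime of dimension $d$. For an $\m$-primary ideal of a
Cohen--Macaulay local ring with infinite perfect residue field, this
condition gives $\core(I)=J^{n+1}:I^n$ for $n\gg 0$ \cite[3.3]{FPU}.

Let $\rho\colon Z\to Z'=\Proj(R[Jt])$ be the natural finite birational map.
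As $J$ is generated by a regular sequence, $\omega_{Z'}=(J\OO_{Z'})^{1-d}$.
Duality for $\rho$ then gives $\rho_*(I^d\omega_Z)=J\OO_{Z'}:\rho_*\OO_Z$.
Taking global sections, we obtain $\adj(I^d)=J^{n+1}:I^n$ for $n\gg 0$.
\end{proof}

\section{Subadditivity}

The proof of subadditivity in \cite{DEL} restricts to a diagonal, so it needs
a ground field and vanishing in twice the dimension. The next lemma needs
vanishing on $X$ alone. It works on the dual side, as do the proof for test
ideals in \cite{HY} and the criterion for rational singularities in
\cite{Ko}.

\begin{lemma}\label{cup}
Let $X\to\Spec(R)$ be proper and birational with $X$ regular, and let $I,J$
be ideals that are invertible on $X$. If $I\omega_X$ and $J\omega_X$ have no
higher cohomology, then $\adj(IJ)\subset\adj(I)\adj(J)$.
\end{lemma}
\begin{proof}
Write $C(I)={\bf R}\Gamma(X,(I\OO_X)^{-1})$. This is a perfect complex, as
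$R$ is regular. By Grothendieck duality its $R$-dual is
${\bf R}\Gamma(X,I\omega_X)$. Dualizing the product
$C(I)\otimes^{\bf L}_RC(J)\to C(IJ)$ and using our assumption, we get a map
\[
{\bf R}\Gamma(X,IJ\omega_X)\longrightarrow\adj(I)\otimes^{\bf L}_R\adj(J).
\]
Taking $H^0$ and multiplying gives a homomorphism
$\adj(IJ)\to\adj(I)\adj(J)$. Over the quotient field $K$ of $R$, each of the
three complexes is $K$ and the product is the multiplication of $K$. Hence
this homomorphism is the restriction of the identity of $K$.
\end{proof}

Together with Theorem~\ref{main} this gives:

\begin{corollary}
Finitely supported ideals $I,J$ of a regular local ring satisfy
$\adj(IJ)\subset\adj(I)\adj(J)$.
\end{corollary}

We now construct ideals for which the inclusion fails. The underlying
geometry is a pencil of plane curves of degree $p$, all of whose reduced
members meet a fixed line with contact of order $p$. Inseparable tangency of
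this kind also underlies the counterexamples to vanishing on surfaces by
M. Raynaud \cite{Ra} and by P. Cascini and H. Tanaka \cite{CT}.

Assume that $d=r+3\geq 4$ and that $k=R/\m$ has characteristic $p>0$. Choose
a regular system of parameters $x,y,z,u_1,\ldots,u_r$, and set
\begin{gather*}
\n=(x,y,z),\qquad u=u_1\cdots u_r,\qquad f=z^p-xy^{p-1},\qquad h=x-z,\\
N=2pr,\qquad q=pN+1,\qquad \delta=p(N-r)-2.
\end{gather*}
Notice that
\begin{equation}\label{deg}
\Bigl(1-\frac{1}{2p}\Bigr)q=\delta+3-\frac{1}{2p}.
\end{equation}
Let $\gamma\in{\mathbb Z}[Z,Y]$ be a form of degree $N$, monic in $Z$, such
that $\gamma(Z,1)$ is irreducible modulo $p$. Over $\overline k$ this
polynomial has $N$ distinct nonzero roots. The form
$\gamma^p-\gamma(Z^p,Y^p)$ is divisible by $pY$. Hence
\[
\gamma(Z,Y)^p=\gamma(Z^p,Y^p)+p\sum_{j=0}^{p-1}Z^jY^{p-j}\rho_j(Z^p,Y^p)
\]
with integral forms $\rho_j$ of degree $N-1$. Choose
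$\pi\in(y,z,u_1,\ldots,u_r)$ with $\pi\equiv p \bmod (x)$; one can take
$\pi=0$ if $R$ contains a field. Define
\begin{gather*}
g=\gamma(f,y^p)+\pi\sum_{j=0}^{p-1}z^jy^{p-j}\rho_j(f,y^p),\qquad F=xg,\\
I=(u^{2p},F),\qquad J=(h,F^2).
\end{gather*}
Then $g\equiv\gamma(z,y)^p \bmod (x)$. Furthermore $F\in\n^q$, and its class
in $\n^q/\m\n^q=k[X,Y,Z]_q$ is $X\gamma(Z^p-XY^{p-1},Y^p)$.

We use the following facts from \cite[1.2, 3.2, 3.4]{HuS} and
\cite[p.~201]{LS}. Let $S\supset R$ be a regular local ring, essentially of
finite type and birational over $R$, with regular system of parameters
$s_1,\ldots,s_n$. If $R_v\supset S$, then
\begin{equation}\label{disc}
A(v)\geq v(J_{S/R})+v(s_1)+\cdots+v(s_n).
\end{equation}
Any nonnegative rational weights on the $s_i$, not all zero, define a
monomial valuation. It is a multiple of a prime divisor, and with $A$ scaled
accordingly it gives equality in \eqref{disc}. Its valuation ideals in $S$
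are generated by monomials in the parameters of positive weight.

\begin{lemma}\label{small}
One has $\n^{\delta+1}\not\subset\adj(I)+(h)$.
\end{lemma}
\begin{proof}
Let $\varphi\in\adj(I)$ have nonzero image in
$\overline R=R/(u_1,\ldots,u_r)$, and let $\Psi\in k[X,Y,Z]$ be the initial
form of this image. We derive three conditions on $\Psi$.

First give $x,y,z$ weight $1$ and each $u_i$ weight $q/N$. Then $v(I)\geq q$
and $A(v)=3+q/(2p)$. By \eqref{deg} we get $v(\varphi)>\delta-1/(2p)$, so
\begin{equation}\label{c1}
\deg\Psi\geq\delta.
\end{equation}

For the other two conditions we use rings $S$ with a regular system of
parameters $w,s_1,s_2,u_1,\ldots,u_r$ such that $\n S=wS$. We give
$w,s_1,s_2$ the weights $0,1,p$. If $v(\varphi)>c$, then modulo the $u_i$ the
element $\varphi$ lies in the ideal generated by all $s_1^as_2^b$ with
$a+pb>c$. As $w$ is regular modulo this ideal, we may divide by
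$w^{\deg\Psi}$ and then reduce modulo $w$. Thus $\Psi(x/w,y/w,z/w)$ lies in
the ideal of $S/(w,u_1,\ldots,u_r)$ generated by the same monomials.

Let $S$ be the localization of $R[x/y,z/y]$ at any maximal ideal containing
$\m$, $x/y$ and $\gamma(z/y,1)$. Take $w=y$, $s_1=\gamma(z/y,1)$, $s_2=x/y$
and $v(u_i)=1/r$. The congruence for $g$ gives $v(g)\geq p$, hence
$v(I)\geq 2p$. Since $J_{S/R}=(y^2)$, we have $A(v)=p+2$. Therefore
$v(\varphi)>p-2$. As this holds at each of the maximal ideals,
\begin{equation}\label{c2}
\gamma(Z,Y)^{p-1}\ \mbox{ divides }\ \Psi(0,Y,Z).
\end{equation}

Next let $s=y/z$ and $t=z^p/(xy^{p-1})$, so that
\[
y=xs^pt,\qquad z=xs^{p-1}t,\qquad f=x^ps^{p(p-1)}t^{p-1}(t-1).
\]
Let $S$ be the localization of $R[s,t]$ at $(\m,s,t-1)$. The first two
equations present $S$ over $R$, and they are part of a regular system of
parameters of the localized polynomial ring. So $S$ is regular with
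parameters $x,s,t-1,u_1,\ldots,u_r$, and $J_{S/R}=(x^2s^{2p-2})$. Take $w=x$,
$s_1=s$, $s_2=t-1$ and $v(u_i)=p^2$. Then $v(f)=v(y^p)=p^2$ and
$v(\pi)\geq p-1$, whence $v(\pi z^jy^{p-j})\geq p^2$ for $j<p$. It follows
that $v(I)\geq p^2N$. As $A(v)=3p-1+p^2r$, we obtain
$v(\varphi)>p\delta-p+1$. Let $\nu(\Psi)$ be the value of
$\Psi(1,s^pt,s^{p-1}t)\in k[s,t]$ under the monomial valuation with
$\nu(s)=1$ and $\nu(t-1)=p$. We have shown that
\begin{equation}\label{c3}
\nu(\Psi)\geq p\delta-p+2.
\end{equation}

Let $V$ be the space of forms of degree $\delta$ satisfying \eqref{c3}. Put
$\zeta=Z/Y$ and $\tau=\zeta^p-X/Y$. For $\Phi\in V$ write
$\Phi/Y^\delta=\sum_b c_b(\tau)\zeta^b$ with polynomials $c_b$ over $k$. Under
the above substitution $\nu(Y)=p$ and $\nu(\zeta)=-1$, while
$\tau=(t-1)/(s^pt)$ has value zero and residue transcendental over $k$. Thus
\eqref{c3} says that $c_b=0$ for $b>p-2$. Setting $X=0$ gives
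\[
P(\zeta):=\Phi(0,1,\zeta)=\sum_{b=0}^{p-2}c_b(\zeta^p)\zeta^b.
\]
No cancellation occurs in this sum and $\deg P\leq\delta$. Hence
$\deg c_b<N-r$, and $\dim V\leq(p-1)(N-r)$. Moreover, the $(p-1)$st
derivative of $P$ is zero, so $P$ has no root of multiplicity exactly $p-1$.
If $\Phi$ also satisfies \eqref{c2}, then $P$ is therefore divisible by
$\gamma(\zeta,1)^p$, which has degree $pN>\delta$. This forces $P=0$ and
$\Phi=0$.

Together with \eqref{c1} this shows
$\adj(I)\overline R\subset\n^{\delta+1}\overline R$. Let $V'$ be the image of
$\adj(I)\overline R$ in $k[X,Y,Z]_{\delta+1}$. By \eqref{c2}, the image of
$V'$ modulo $X$ has dimension at most $\delta+2-(p-1)N$. By \eqref{c3}, and
since $\nu(X)=0$, the multiples of $X$ in $V'$ lie in $XV$. Thus
\[
\dim V'\leq\delta+2-(p-1)N+(p-1)(N-r)<\delta+2.
\]
So $V'$ cannot map onto the component of degree $\delta+1$ of
$k[X,Y,Z]/(X-Z)$.
\end{proof}

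Near the hypersurface $h=0$, on the other hand, a single blowup produces
normal crossings.

\begin{lemma}\label{large}
One has $\n^{\delta+1}F^2\subset\adj(IJ^2)$.
\end{lemma}
\begin{proof}
Let $v$ be a prime divisor. If $v(F)=0$, then $v(IJ^2)=0$. If $v(h)=v(\n)$,
then $v(F^2)\geq v(F)+2v(h)\geq v(IJ^2)$. In both cases the required
inequality holds because $A(v)>0$. So assume $v(F)>0$ and $v(h)>v(\n)$.

The center of $v$ on the blowup of $\n$ lies on the strict transform of
$V(h)$. It specializes to a closed point on the line $X=Z$ of the closed
fiber ${\mathbb P}^2_k$. Let $S\subset R_v$ be the local ring of this point,
and write $\n S=wS$. On the line, the class of $F$ restricts to
$Z\gamma(Z^p-ZY^{p-1},Y^p)$, which has no multiple factor. Hence
$w,h/w,u_1,\ldots,u_r$, together with $F/w^q$ if this is a nonunit, are part
of a regular system of parameters of $S$. Write $\eta=v(F/w^q)$. Since
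$J_{S/R}=(w^2)$, \eqref{disc} gives
\[
A(v)\geq 2v(\n)+v(h)+v(u)+\eta.
\]
As $v(F)>0$, one of $v(\n)$ and $\eta$ is positive. So \eqref{deg} yields
\[
v(I)\leq\frac{1}{2p}\,v(u^{2p})+\Bigl(1-\frac{1}{2p}\Bigr)v(F)
<v(u)+(\delta+3)v(\n)+\eta.
\]
Therefore
$v(\n^{\delta+1}F^2)+A(v)>v(I)+v(h)+v(F^2)\geq v(IJ^2)$.
\end{proof}

\begin{theorem}\label{sub}
Let $R$ be an excellent regular local ring. The following conditions are
equivalent:
\begin{itemize}
\item[$(a)$] $\adj(IJ)\subset\adj(I)\adj(J)$ for all nonzero $R$-ideals
$I,J$;
\item[$(b)$] $\dim R\leq 3$, or $R$ contains $\mathbb Q$.
\end{itemize}
The implication $(a)\Rightarrow(b)$ holds without excellence.
\end{theorem}
\begin{proof}
$(a)\Rightarrow(b)$: Suppose $(b)$ fails, and take $I$ and $J$ as constructed
above. We first check that $\adj(J^2)\subset J$. As $h,F^2$ is a regular
sequence, this can be done at the minimal primes of $J$. There
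$J=(h,\xi^a)$, where $h,\xi$ is a regular system of parameters. Give these
elements the weights $a$ and $1$. An element of $\adj(J^2)$ has value greater
than $2a-(a+1)$, and so it lies in $(h,\xi^a)$.

Now $(a)$ and Lemma~\ref{large} give
$\n^{\delta+1}F^2\subset\adj(I)\adj(J^2)\subset\adj(I)J$. Cancelling $F^2$ in
the domain $R/(h)$, we obtain $\n^{\delta+1}\subset\adj(I)+(h)$. This
contradicts Lemma~\ref{small}.

$(b)\Rightarrow(a)$: For excellent regular $\mathbb Q$-algebras this is the
theorem of \cite{DEL}, as extended in \cite[Appendix]{JM}. The case
$\dim R\leq 1$ is trivial. Let $\dim R$ be $2$ or $3$. By principalization on
excellent regular schemes of dimension at most three (\cite[4.4]{CP1}; see
also \cite[Section 4]{CP2}), $I$ and $J$ become invertible on a scheme $X$
obtained by blowing up regular centers. In particular $\omega_X$ has no
higher cohomology. By Lemma~\ref{cup} it suffices to prove \eqref{van} on
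$X$. This is the known case treated in \cite{Aj}, and for completeness we
adapt the short argument of \cite[2.4]{I}.

Let $I=(a_1,\ldots,a_n)$, and make the faithfully flat base change to
$R'=R[T_1,\ldots,T_n]_{\m R[T]}$, obtaining $X'$. Let $H\subset X'$ be the
zero scheme of the section $\sum T_ia_i$ of $I\OO_{X'}$. It is a localization
of a vector bundle over $X$. So $H$ is either empty, or regular, integral and
birational onto its image in $\Spec(R')$, which has dimension at most two.
Thus $\omega_H$ has no higher cohomology, by the vanishing theorem for
resolutions of surfaces \cite[2.3]{L0}. The exact sequence
$0\to\omega_{X'}\to I\omega_{X'}\to\omega_H\to 0$ now gives \eqref{van}. The
same argument applies to $J$.
\end{proof}

\end{document}
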